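\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Connectivity and Giant Component Thresholds for Stochastic Kronecker Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Radcliffe and Young determined when the stochastic Kronecker graph generated by a symmetric $k\times k$ matrix has a giant component and when it is connected. We give a short, elementary proof of their theorem, including the boundary cases and the probability bounds. It rests on two facts: the components of a growing graph can merge at most $n-1$ times, and a random walk can be run along edges as they appear. The proof also gives the asymptotic size of the giant component. One published count of isolated vertices turns out to be too large for some matrices, and we replace it by the sharp count.
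\end{abstract}

\section{Introduction}

The appearance of a giant component and the onset of connectivity have been basic questions about random graphs since the work of Erd\H{o}s and R\'enyi~\cite{ER}. We consider them for the stochastic Kronecker graph, a network model introduced by Leskovec, Chakrabarti, Kleinberg and Faloutsos~\cite{LCKF}.

Fix $k\ge2$ and a symmetric matrix $P\in[0,1]^{k\times k}$. The $t^{\rm th}$-order stochastic Kronecker graph $G$ generated by $P$ has as vertices the $n=k^t$ words in $V=[k]^t$. Each pair $\{u,v\}$ is an edge independently with probability
\[
p_{uv}=\prod_{r=1}^t P_{u_rv_r}.
\]
We allow $u=v$. Loops in $G$ have no effect on components, and a vertex is isolated if it has no neighbor other than itself.

For $k=2$, Mahdian and Xu~\cite{MX} studied both transitions under an ordering assumption on the entries of $P$. Horn and Radcliffe~\cite{HR} removed this assumption for the giant component and found its size, and \L uczak and Tabor~\cite{LT} showed that the diameter is bounded once the graph is connected. The thresholds for general $k$ are due to Radcliffe and Young~\cite{RY}, and we know of no other proof in that generality.

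Their theorem refers to two graphs on $[k]$. The underlying graph $W$ has an edge $ij$ when $P_{ij}>0$, and the backbone graph $B$ has an edge $ij$ when $P_{ij}=1$. In both graphs loops count as edges, and a loop is an odd cycle. We prove the theorem in the following form.

\begin{theorem}\label{T:main}
Let $G$ be the $t^{\rm th}$-order stochastic Kronecker graph generated by a symmetric matrix $P\in[0,1]^{k\times k}$ with column sums $c_1\le\dots\le c_k$.
\begin{enumerate}
\item\label{M:bip} If $W$ is disconnected or bipartite, then every component of $G$ has at most $2(k-1)^t$ vertices.
\end{enumerate}
If $W$ is connected and non-bipartite, then there is a constant $\alpha\in(0,1)$ such that the following hold for large $t$.
\begin{enumerate}
\setcounter{enumi}{1}
\item\label{M:sub} If $\prod_i c_i<1$, then with probability at least $1-e^{-n^\alpha/3}$ there are at least $n-5n^\alpha$ isolated vertices.
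\item\label{M:crit} If $\prod_i c_i=1$ and the $c_i$ are not all $1$, then with probability at least $1-e^{-n^\alpha}$ the largest component has $(\frac12+o(1))n$ vertices.
\item\label{M:super} If $\prod_i c_i>1$, then with probability at least $1-e^{-n^\alpha}$ the largest component has $(1-o(1))n$ vertices.
\item\label{M:iso} If $c_1<1$, then with probability at least $1-n^{-\alpha}$ there are at least $n^\alpha$ isolated vertices.
\item\label{M:isocrit} If $c_1=1$ and $B$ has a vertex of degree zero, then for any fixed $b>1$ with $b\ge c_2$, with probability at least $1-n^{-\alpha}$ there are at least $(\ln n)^{(1-o(1))\ln\ln\ln n/\ln b}$ isolated vertices.
\item\label{M:conncrit} If $c_1=1$ and $B$ has no vertex of degree zero, then $G$ is connected with probability at least $1-e^{-n^\alpha}$.
\item\label{M:conn} If $c_1>1$, then $G$ is connected with probability at least $1-e^{-n^\alpha}$.
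\end{enumerate}
\end{theorem}

Every item except (\ref{M:isocrit}) implies the item with the same number in \cite[Theorem 1]{RY}; we refer throughout to the arXiv version. Items (\ref{M:crit}) and (\ref{M:super}) sharpen the size $\Theta(n)$ given there, and item (\ref{M:iso}) improves the count $(\ln n)^{(1-o(1))\ln\ln n}$.

Item (\ref{M:isocrit}) is stated in \cite{RY} without the factor $1/\ln b$. When $c_2\le e$, we recover that statement by taking $b=e$. When $c_2>e$, that statement is false: Proposition~\ref{P:sharp} shows that our bound with $b=c_2$ is sharp. The correction does not change the criterion for connectivity.

From \cite{RY} we keep the random walk on $W$, and the plan of finding one central component and then joining other vertices to it. There the central component is built on the words whose letter frequencies are nearly stationary. This takes an estimate at the boundary of that set, Cheeger's inequality, and the spectral concentration theorem of Chung and Radcliffe~\cite{CR}. Letter frequencies are then tracked along paths, with a separate argument for each boundary case.

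We never identify the central component. Counting the merges of components shows that some component carries nearly all of the stationary measure, so a random walk finds it. This reduces items (\ref{M:crit}), (\ref{M:super}), (\ref{M:conncrit}) and (\ref{M:conn}) to bounding one moment of the degree along the walk, and that moment factors over the coordinates. The count of merges is a continuous-time form of the sampling lemma of Karger, Klein and Tarjan~\cite{KKT}; see \cite{HKTZZ} for the unweighted statement and related results. Opening the edges of a weighted graph at exponential times is standard, as in \cite{Aldous}. So is raising a connection probability by independent repetition, which is used for Kronecker graphs in \cite{LT}.

\section{Definitions and Tools}

Except in Lemma~\ref{L:bip}, we assume that $W$ is connected and non-bipartite. In particular, every $c_i$ is positive. All asymptotics are as $t\to\infty$ with $P$ fixed, and we take $t$ large whenever necessary. The expected degree of a vertex $v$ and the average expected degree are
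\[
d(v)=\sum_{w}p_{vw}=\prod_{r=1}^t c_{v_r},
\qquad
\bar d=\frac1n\sum_v d(v)=\Big(\frac{c_1+\dots+c_k}{k}\Big)^t .
\]

\subsection{Markov chains on $W$ and $V$}

Let $C=\operatorname{diag}(c_1,\dots,c_k)$. The random walk on $W$ has transition matrix $M=C^{-1}P$ and stationary distribution $\pi_W(i)=c_i/\sum_l c_l$. Running it independently in each coordinate gives a walk $X_0,X_1,\dots$ on $V$, with transition matrix and stationary distribution
\[
Q(u,v)=\frac{p_{uv}}{d(u)},\qquad \pi(v)=\frac{d(v)}{n\bar d}.
\]
We write $\E_v$ for expectation when $X_0=v$, and $Q(v,S)=\sum_{w\in S}Q(v,w)$.

The chain $M$ is irreducible and aperiodic. Hence $1$ is a simple eigenvalue of $M$, the other eigenvalues have modulus less than $1$, and $M^t(i,\cdot)\to\pi_W$ exponentially fast (see \cite{LP}). Total variation distance is subadditive over product measures, so
\begin{equation}\label{E:mix}
\eps:=\max_v\|Q^t(v,\cdot)-\pi\|_{\rm TV}\le t\max_i\|M^t(i,\cdot)-\pi_W\|_{\rm TV}=o(1).
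\end{equation}

\subsection{Tools and Notation}

Give each unordered pair $\{u,v\}$, including those with $u=v$, an independent Poisson clock of rate $p_{uv}$. For a time interval $I$, let $G_I$ be the graph on $V$ whose edges are the pairs that ring during $I$. Disjoint intervals give independent graphs. Since $1-e^{-p}\le p$, we may couple the clocks with $G$ so that $G_{(0,1]}\subseteq G$.

We use the Chernoff bounds in the following form (see \cite[Section 2.1]{JLR}). If $Z$ is a sum of independent indicators, then
\[
\Prob(Z\ge2\mu)\le e^{-\mu/3}\ \text{ when }\E Z\le\mu,
\qquad
\Prob(Z\le\mu/2)\le e^{-\mu/8}\ \text{ when }\E Z\ge\mu .
\]

\begin{obs}\label{O:iso}
If $S\subseteq V$ and $\sum_{v\in S}d(v)\le\mu$, then with probability at least $1-e^{-\mu/3}$ all but at most $4\mu$ vertices of $S$ are isolated.
\end{obs}

Indeed, the number of edges meeting $S$ is a sum of independent indicators with mean at most $\mu$, and each edge has at most two ends.

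\section{Key Results}\label{S:key}

We work in a short time interval $(0,2\tau]$. The first half produces a component of large stationary measure, and the second half joins a given vertex to it. Let $K$ be the component of $G_{(0,\tau]}$ for which $\pi(K)$ is largest, with ties broken by a fixed rule.

\begin{lemma}\label{L:core}
For every $\tau>0$ we have $\E\,\pi(K)\ge1-\dfrac{2t}{\tau\bar d}-\eps$.
\end{lemma}

\begin{proof}
Let $\Phi(x)$ be the sum of $p_{uv}$ over the unordered pairs whose ends lie in different components of $G_{(0,x]}$. At time $x$, components merge at total rate $\Phi(x)$. There are fewer than $n$ merges in all, and $\Phi$ is nonincreasing, so
\[
\tau\,\E\,\Phi(\tau)\le\E\int_0^\tau\Phi(x)\,dx\le n .
\]

Run the walk $X_0,\dots,X_t$ from $X_0\sim\pi$, independently of the clocks. Each step is from $u$ to $v$ with probability $p_{uv}/(n\bar d)$. It therefore changes component in $G_{(0,\tau]}$ with probability $2\E\,\Phi(\tau)/(n\bar d)\le2/(\tau\bar d)$. So $X_t$ lies in the component of $X_0$ with probability at least $1-2t/(\tau\bar d)$. On the other hand, given the clocks and $X_0$, this event has probability at most $\pi(K)+\eps$ by \eqref{E:mix}. Taking expectations gives the lemma.
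\end{proof}

A walk that waits for edges to appear is slowed down by vertices of small degree. We measure this by
\[
F(v)=\sum_{j=0}^{t-1}\E_v\big[d(X_j)^{-1/2}\big].
\]

\begin{lemma}\label{L:walk}
For every $\tau>0$, a vertex $v$ is joined to $K$ by a path in $G_{(0,2\tau]}$ with probability at least
\[
1-\frac{F(v)}{\sqrt\tau}-\frac{2t}{\tau\bar d}-2\eps .
\]
\end{lemma}

\begin{proof}
Place a particle at $v$ at time $\tau$. When it is at $u$, it waits for the next ring of a pair $\{u,w\}$ and then steps to $w$, where possibly $w=u$. The wait is exponential with mean $1/d(u)$, and $w$ has law $Q(u,\cdot)$. So the successive positions $X_0,X_1,\dots$ form the walk started at $v$. They depend only on rings after time $\tau$, and so are independent of $K$. By \eqref{E:mix} and Lemma~\ref{L:core},
\[
\Prob(X_t\notin K)\le1-\E\,\pi(K)+\eps\le\frac{2t}{\tau\bar d}+2\eps .
\]

Let $T_j$ be the wait at $X_j$, and let $T=T_0+\dots+T_{t-1}$. Jensen's inequality gives $\E[\sqrt{T_j}\mid X_j]\le d(X_j)^{-1/2}$. As $\sqrt T\le\sum_j\sqrt{T_j}$, we get $\E\sqrt T\le F(v)$, and hence $\Prob(T>\tau)\le F(v)/\sqrt\tau$. If $T\le\tau$ and $X_t\in K$, then the particle has gone from $v$ to $K$ along edges of $G_{(0,2\tau]}$.
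\end{proof}

\begin{theorem}\label{T:key}
Suppose that $\sum_i c_i>k$. Fix $0<\theta<1$ and let $R_\theta=\{v: F(v)\le\theta^t\}$. There is a constant $\alpha>0$ such that, with probability at least $1-e^{-n^\alpha}$, the set $R_\theta$ is contained in one component of $G$.
\end{theorem}

\begin{proof}
Fix $a$ with $\max\{\theta^2,\,k/\sum_ic_i\}<a<1$, and let $\tau=a^t$. The probability in Lemma~\ref{L:walk} is then $1-o(1)$, uniformly for $v\in R_\theta$. By the union bound, any two given vertices of $R_\theta$ are both joined to $K$, and hence to each other, in $G_{(0,2\tau]}$ with probability at least $\frac12$.

The interval $(0,1]$ contains $N=\lfloor a^{-t}/2\rfloor$ disjoint intervals of length $2\tau$, and these give independent trials. So the probability that some two vertices of $R_\theta$ lie in different components of $G$ is at most $n^22^{-N}$. This is at most $e^{-n^\alpha}$ for any fixed $0<\alpha<\ln(1/a)/\ln k$.
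\end{proof}

\section{Small Components}

We next prove items (\ref{M:bip}) and (\ref{M:sub}), which do not need Section~\ref{S:key}. The first argument is the standard one, as in \cite{RY}.

\begin{lemma}\label{L:bip}
If $W$ is disconnected or bipartite, then every component of $G$ has at most $2(k-1)^t$ vertices.
\end{lemma}

\begin{proof}
Along an edge of $G$, each coordinate moves along an edge of $W$. If $W$ is disconnected, a component of $G$ therefore lies in a product of $t$ components of $W$. If $W$ is connected and bipartite, all coordinates change sides at each step, so a component of $G$ lies in the union of two products of $t$ sides. In either case every factor has at most $k-1$ elements.
\end{proof}

\begin{theorem}\label{T:small}
If $\prod_ic_i<1$, then there is a constant $\alpha\in(0,1)$ such that, with probability at least $1-e^{-n^\alpha/3}$, at most $5n^\alpha$ vertices of $G$ are not isolated.
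\end{theorem}

\begin{proof}
At $s=0$ the function $\sum_ic_i^s$ has value $k$ and derivative $\sum_i\ln c_i<0$. So there are $s,\alpha\in(0,1)$ with $\sum_ic_i^s=k^\alpha$. Then
\[
\sum_v\min\{1,d(v)\}\le\sum_vd(v)^s=n^\alpha .
\]
Thus at most $n^\alpha$ vertices have $d(v)\ge1$, and Observation~\ref{O:iso} applies to the set of all other vertices with $\mu=n^\alpha$.
\end{proof}

\section{Giant Components}

We now turn to items (\ref{M:crit}) and (\ref{M:super}). If the $c_i$ are all equal, then item (\ref{M:crit}) does not arise, and item (\ref{M:super}) follows from item (\ref{M:conn}), which is proved independently in Section~\ref{S:conn}. Otherwise, the next lemma shows that the walk from a uniformly random vertex moves to vertices of exponentially larger degree. This gain lets us treat $\prod_ic_i=1$ and $\prod_ic_i>1$ together.

\begin{lemma}\label{L:gain}
If the $c_i$ are not all equal, then there is a constant $\rho\in(0,1)$ such that, for all $j\ge1$,
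\[
\sum_v\sqrt{d(v)}\;\E_v\big[d(X_j)^{-1/2}\big]\le\rho^tn .
\]
\end{lemma}

\begin{proof}
Let $A=C^{1/2}MC^{-1/2}=C^{-1/2}PC^{-1/2}$, and let $\one\in\mathbb R^k$ be the all-ones vector. The sum factors over the coordinates, and equals
\[
\Big(\sum_{i,l}\sqrt{c_i}\,(M^j)_{il}\,\frac1{\sqrt{c_l}}\Big)^t=(\one^{\mathsf T}A^j\one)^t .
\]
The matrix $A$ is symmetric and has the same eigenvalues as $M$. It therefore fixes the multiples of $(\sqrt{c_1},\dots,\sqrt{c_k})$ and strictly decreases the Euclidean norm of every other vector. Since $\one$ is not such a multiple, $\rho=\|A\one\|/\|\one\|<1$. Hence $\one^{\mathsf T}A^j\one\le\|\one\|\,\|A^j\one\|\le\|\one\|\,\|A\one\|=\rho k$.
\end{proof}

\begin{theorem}\label{T:giant}
Suppose that the $c_i$ are not all equal and $\prod_ic_i\ge1$. Let $\eta=\frac12$ if $\prod_ic_i=1$, and $\eta=1$ otherwise. There is a constant $\alpha>0$ such that, with probability at least $1-e^{-n^\alpha}$, the largest component of $G$ has $(\eta+o(1))n$ vertices.
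\end{theorem}

\begin{proof}
By the inequality of arithmetic and geometric means, $\sum_ic_i>k$. Take $\rho$ from Lemma~\ref{L:gain}, and let $\theta=\sqrt\rho$ and $R=R_\theta$. By Theorem~\ref{T:key}, it suffices for the lower bound to show that $(\eta-o(1))n$ vertices lie in $R$ or have a neighbor in $R$.

Markov's inequality gives
\[
Q(v,V\setminus R)\le\theta^{-t}\,\E_vF(X_1)=\theta^{-t}\sum_{j=1}^t\E_v\big[d(X_j)^{-1/2}\big].
\]
So by Lemma~\ref{L:gain},
\begin{equation}\label{E:few}
\sum_v\sqrt{d(v)}\;Q(v,V\setminus R)\le t\theta^tn=o(n).
\end{equation}
For a uniformly random $v$, the variable $\ln d(v)$ is a sum of $t$ independent, identically distributed terms with mean $\frac1k\ln\prod_ic_i$ and positive variance. Since $\ln t=o(\sqrt t)$, the central limit theorem shows that $(\eta+o(1))n$ vertices have $d(v)\ge t$. By \eqref{E:few}, all but $o(n)$ of them belong to
\[
U=\{v: d(v)\ge t\text{ and }Q(v,R)\ge\tfrac12\}.
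\]
A vertex $v\in U\setminus R$ has no neighbor in $R$ with probability at most $e^{-d(v)Q(v,R)}\le e^{-t/2}\le1/t$. These events involve disjoint sets of pairs, so they are independent. With probability at least $1-e^{-n/(3t)}$, at most $2n/t$ of them occur. This proves the lower bound.

The upper bound is needed only when $\eta=\frac12$. In that case the central limit theorem also gives $(\frac12+o(1))n$ vertices with $d(v)\le1/t$. By Observation~\ref{O:iso} with $\mu=n/t$, all but $4n/t$ of them are isolated with probability at least $1-e^{-n/(3t)}$. Decreasing $\alpha$ absorbs the sum of the three failure probabilities.
\end{proof}

\section{Connectivity}\label{S:conn}

Items (\ref{M:conncrit}) and (\ref{M:conn}) also follow from a single application of Theorem~\ref{T:key}.

\begin{theorem}\label{T:conn}
Suppose that $c_1>1$, or that $c_1=1$ and $B$ has no vertex of degree zero. There is a constant $\alpha>0$ such that $G$ is connected with probability at least $1-e^{-n^\alpha}$.
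\end{theorem}

\begin{proof}
Call a letter $i$ \emph{heavy} if $c_i>1$, and \emph{light} if $c_i=1$. The row of a light letter contains a $1$ and sums to $1$, so a light letter has exactly one neighbor in $W$. It follows that every letter $i$ has a heavy neighbor in $W$. Otherwise each neighbor of $i$ would be adjacent only to $i$, and the connected graph $W$ would be a single loop or a star. The first is impossible as $k\ge2$, and the second as $W$ is not bipartite.

Consequently $\sum_ic_i>k$ and $\rho:=\max_i\sum_lM_{il}\,c_l^{-1/2}<1$. Multiplying over the coordinates gives $\E_u[d(X_1)^{-1/2}]\le\rho^t$ for every $u\in V$. By the Markov property, the same bound holds for $X_j$ for all $j\ge1$. Thus
\[
F(v)\le d(v)^{-1/2}+t\rho^t .
\]
Let $\gamma$ be the smallest column sum of a heavy letter, and fix $\theta$ with $\max\{\rho,\gamma^{-1/4}\}<\theta<1$. For large $t$, the set $R_\theta$ contains every $v$ with $d(v)\ge\gamma^{t/2}$. If $c_1>1$, then $R_\theta=V$, and Theorem~\ref{T:key} finishes the proof.

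If $c_1=1$, choose for each letter $i$ a neighbor $i'$ in $B$. When $i$ is light, $i'$ is its only neighbor in $W$ and so is heavy. Hence $c_ic_{i'}\ge\gamma$ for all $i$. For any word $v$, the word $v'=(v_1',\dots,v_t')$ then satisfies $p_{vv'}=1$ and $d(v)d(v')\ge\gamma^t$. So $v$ lies in $R_\theta$ or is surely adjacent to a vertex of $R_\theta$, and Theorem~\ref{T:key} again finishes the proof.
\end{proof}

For items (\ref{M:iso}) and (\ref{M:isocrit}) we follow \cite{RY} in looking for isolated vertices among the words that consist mostly of the letter $1$.

\begin{theorem}\label{T:iso}
If $c_1<1$, then there is a constant $\alpha>0$ such that $G$ has at least $n^\alpha$ isolated vertices with probability at least $1-n^{-\alpha}$.
\end{theorem}

\begin{proof}
Fix $\delta\in(0,1)$ with $c_1^{1-\delta}k^{2\delta}<1$, and let $m=\lceil\delta t\rceil$. Let $S$ be the set of words whose first $t-m$ letters are $1$, so that $|S|=k^m\ge n^\delta$. The probability that some edge meets $S$ is at most $\sum_{v\in S}d(v)\le c_1^{t-m}k^{2m}$, which is exponentially small in $t$.
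\end{proof}

\begin{theorem}\label{T:isocrit}
Suppose that $c_1=1$ and $B$ has a vertex of degree zero. There is a constant $\alpha>0$ such that, for any fixed $b>1$ with $b\ge c_2$, the graph $G$ has at least $t^{(1-o(1))\ln\ln t/\ln b}$ isolated vertices with probability at least $1-n^{-\alpha}$.
\end{theorem}

\begin{proof}
Let $j$ have degree zero in $B$, so that $q=\max_lP_{jl}<1$. Let $m=\lfloor\ln\ln t/\ln b\rfloor$. Let $S$ be the set of words that end in $j$ and whose other letters are $m$ twos and $t-1-m$ ones. Then $|S|=\binom{t-1}m=t^{(1-o(1))m}$.

Each $v\in S$ has $d(v)=c_jc_2^m\le k\ln t$, and $p_{vw}\le q$ for all $w$. Since $1-x\ge e^{-x/(1-q)}$ for $0\le x\le q$, the vertex $v$ has no neighbor outside $S$ with probability at least $t^{-k/(1-q)}$. These events are independent, and the expected number that occur is at least $\mu=|S|\,t^{-k/(1-q)}=t^{(1-o(1))m}$. So at least $\mu/2$ occur, except with probability $e^{-\mu/8}\le1/n$.

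It remains to exclude edges inside $S$. We have $P_{11}<1$, because $c_1=1$ and $W$ is connected. Any two words of $S$ both have the letter $1$ in at least $t-1-2m$ positions. So $S$ spans an edge with probability at most $t^{2m}P_{11}^{\,t-1-2m}\le(P_{11}+o(1))^t$.
\end{proof}

Since $t=\ln n/\ln k$, this is item (\ref{M:isocrit}), and the proof of Theorem~\ref{T:main} is complete. We now show that the dependence on $c_2$ is necessary. For $k=2$ a similar sum is analyzed in \cite{KKKM}.

\begin{prop}\label{P:sharp}
If $c_1=1<c_2$, then with probability $1-o(1)$ the graph $G$ has at most $t^{(1+o(1))\ln\ln t/\ln c_2}$ isolated vertices.
\end{prop}

\begin{proof}
At most $(kt)^m$ words have exactly $m$ letters other than $1$. Each of them has $d(v)\ge c_2^m$, and so is isolated with probability at most $\exp(1-c_2^m)$. Fix $\delta>0$ and let $m_0=(1+\delta)\ln\ln t/\ln c_2$. For large $t$ we have $c_2^m\ge2m\ln(kt)$ for all $m\ge m_0$, since $c_2^{m_0}=(\ln t)^{1+\delta}$ and $c_2^m/m$ increases in this range. The expected number of isolated words with $m\ge m_0$ is therefore at most $e\sum_{m\ge m_0}(kt)^{-m}=o(1)$. There are at most $2(kt)^{m_0}=t^{(1+\delta+o(1))\ln\ln t/\ln c_2}$ other words, and $\delta$ was arbitrary.
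\end{proof}

For example, let $P$ be the $4\times4$ matrix with entries $\frac14$ in its first row and column and $1$ elsewhere. The hypotheses of item (\ref{M:isocrit}) hold, with $c_2=\frac{13}4>e$. With probability $1-o(1)$ there are fewer than $(\ln n)^{0.85\ln\ln\ln n}$ isolated vertices, so the bound $(\ln n)^{(1-o(1))\ln\ln\ln n}$ stated in \cite{RY} fails.

\section{Concluding Remarks}

Lemmas~\ref{L:core} and~\ref{L:walk} do not use the product structure. They hold for any random graph with independent edges and positive expected degrees, with $t$ replaced by any number of steps and $\eps$ by the distance from stationarity after that many steps. They may therefore be useful for other inhomogeneous models.

The method has two limits. It gives no useful bound on distances inside $K$, and so does not recover the diameter bounds of \cite{RY} and \cite{LT}. It also says nothing about the largest component when $c_1=\dots=c_k=1$, a case left open in \cite{RY}. There $\bar d=1$, and Lemma~\ref{L:core} is vacuous for $\tau\le1$.

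\end{document}
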